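\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\at}{at}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
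\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic quantum elliptic curves]{Riemann--Roch and GAGA for analytic quantum elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Lunts proved a Riemann--Roch theorem for algebraic sheaves on the quantum elliptic curve $\bbC^*/q^{\bbZ}$, $|q|=1$, and conjectured that analytic and algebraic sheaves form equivalent categories. We prove Riemann--Roch and Serre duality for analytic sheaves, with no Diophantine condition on $q$: when $H^1$ is Hausdorff, the Euler characteristic is minus the total acceleration of the Lyapunov exponents. We show that the conjecture fails for every $q$, and we prove a corrected form. Every analytic sheaf with a finite dimensional space of self-extensions is algebraic, and GAGA holds on every full subcategory with finite dimensional $\Ext$ groups.
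\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Throughout the paper $q\in\bbC^*$ has absolute value $1$ and is not a root of unity. Put $A=\bbC[z,z^{-1}]$ and $S=\bbC[\sigma,\sigma^{-1}]$, and let $\cO$ be the ring of holomorphic functions on $\bbC^*$. Adjoining to $A$ and to $\cO$ an invertible element $\sigma$ with $\sigma f(z)=f(qz)\sigma$ gives algebras $A_q\subset A_q^{\an}$.

There are two categories of coherent sheaves on the quantum elliptic curve $\bbC^*/q^{\bbZ}$. The analytic one, $\cM_q^{\an}$, is due to Soibelman and Vologodsky \cite{SV} and consists of the $A_q^{\an}$-modules that are finitely presented over $\cO$. The algebraic one, $\cM_q$, consists of the $A_q$-modules that are finitely generated over $A$. They are related by the functor
$$F:\cM_q\to\cM_q^{\an},\qquad M\mapsto M^{\an}=\cO\otimes_AM.$$
In both categories $H^0(M)$ and $H^1(M)$ are the kernel and cokernel of $\sigma-1$ on $M$. We write $h^i=\dim H^i$ and $\chi=h^0-h^1$.

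Larsen and Lunts proved that the cohomology of $M\in\cM_q$ is finite dimensional and satisfies the Riemann--Roch formula
\begin{equation}\label{LLRR}
\chi(M)=-\rk_SM,
\end{equation}
that $\chi(M)=\chi(M^\vee)$, and that the Euler form is symmetric \cite[Thms 10.7, 10.8, Cor.~11.1]{LL}. They also proposed a noncommutative GAGA \cite[Conj.~1.1]{LL}: (i) $F$ is fully faithful, and (ii) $F$ is an equivalence if, for some $L>0$,
\begin{equation}\label{dioph q}
|q^k-1|>L^k\quad\text{for all }k\geq1.
\end{equation}
This would transfer their theorems to $\cM_q^{\an}$. We will see that the conjecture is false, so the analytic theorems need an independent proof, and also an invariant to replace the $S$-rank.

\subsection{The present paper}
An object $M\in\cM_q^{\an}$ is free over $\cO$, and in a basis $\sigma$ acts by $f(z)\mapsto\Phi(z)f(qz)$ with $\Phi\in\GL_n(\cO)$. On the circle $|z|=e^t$ the matrix $\Phi$ is a cocycle over an irrational rotation, with Lyapunov exponents $L_1(t)\geq\dots\geq L_n(t)$. The function $\ell(t)=\sum_j\max(L_j(t),0)$ is convex, and we call
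$$\omega(M)=\ell'(+\infty)-\ell'(-\infty)\in\bbZ_{\geq0}\cup\{\infty\}$$
the \emph{total acceleration} of $M$. We always have $h^0(M)\leq n$, so $\chi(M)\in\bbZ\cup\{-\infty\}$. We give $H^1(M)$ the quotient topology; it is Hausdorff whenever it is finite dimensional. For $c\in\bbC^*$ let $M(c)$ be $M$ with $\sigma$ replaced by $c\sigma$.

\begin{thm}[Riemann--Roch]\label{RR}
Let $M\in\cM_q^{\an}$.

(1) The equality
$$\chi(M)=-\omega(M)$$
holds if and only if $H^1(M)$ is Hausdorff or $\omega(M)=\infty$. In particular it holds whenever $h^1(M)<\infty$.

(2) If $\omega(M)<\infty$, then $h^1(M(c))<\infty$ for all $c$ outside finitely many circles centered at $0$.

(3) We have $\omega(M^\vee)=\omega(M)=\omega(M(c))$, and $\omega(N^{\an})=\rk_SN$ for $N\in\cM_q$.
\end{thm}

Thus \eqref{LLRR} extends to the analytic category, for every $q$. The equality $\chi(M)=\chi(M^\vee)$ and the symmetry of the Euler form extend with it (Corollary \ref{symmetry}). We also prove a Serre duality given by perfect pairings (Theorem \ref{Serre}). It leads to an algebraization theorem.

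\begin{thm}\label{algebraization}
If $M\in\cM_q^{\an}$ and $\dim\Ext^1(M,M)<\infty$, then $M\simeq N^{\an}$ for some $N\in\cM_q$, which is unique up to isomorphism.
\end{thm}

For $M\in\cM_q$, the \emph{exponents} of $M$ at $\infty$ and at $0$ are the eigenvalues of $\sigma$ on $\bbC((z^{-1}))\otimes_AM$ and on $\bbC((z))\otimes_AM$. They form finitely many cosets of $q^{\bbZ}$. We call $M$ \emph{Diophantine} if
$$\liminf_{k\to+\infty}|1-\lambda q^k|^{1/k}>0\quad\text{and}\quad\liminf_{k\to+\infty}|1-\mu q^{-k}|^{1/k}>0$$
for all its exponents $\lambda$ at $\infty$ and $\mu$ at $0$.

\begin{thm}\label{comparison}
For $M\in\cM_q$ the following are equivalent:

(a) the map $H^\bullet(M)\to H^\bullet(M^{\an})$ is an isomorphism;

(b) $h^1(M^{\an})<\infty$;

(c) $M$ is Diophantine.
\end{thm}

\begin{cor}[GAGA]\label{GAGA}
Let $\cC\subset\cM_q^{\an}$ be a full subcategory such that $\dim\Ext^1(M,N)<\infty$ for all $M,N\in\cC$. Let $F^{-1}\cC\subset\cM_q$ be the full subcategory of modules whose image is isomorphic to an object of $\cC$. Then $F$ induces an equivalence $F^{-1}\cC\simeq\cC$ and is bijective on $\Ext^1$ groups in $F^{-1}\cC$. A nonzero such $\cC$ exists if and only if \eqref{dioph q} holds.
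\end{cor}

The hypothesis on $\cC$ is necessary for this conclusion, because the $\Ext$ groups in $\cM_q$ are finite dimensional. It is never satisfied by the whole category:

\begin{thm}\label{counter}
For every $q$, the functor $F$ is neither full nor essentially surjective, and it sends some non-isomorphic objects to isomorphic ones.
\end{thm}

Acceleration was introduced by Avila \cite{Av}, and we rely on the higher rank theory of Avila, Jitomirskaya and Sadel \cite{AJS}, where it is identified with a winding number for dominated cocycles. For Schr\"odinger operators it has been related to winding numbers and zeros of determinants in \cite{WWYZ,HS}. The difficulty in Theorem \ref{RR} comes from Lyapunov exponents that vanish for all large $|t|$, as they do for every module $M^\vee\otimes M$ of finite total acceleration. There the operator $\sigma-1$ has small divisors. To handle them we use Lagrange interpolation along an orbit, as in \cite{Ji}, and a trace formula for the index modeled on the flow of \cite[App.~C]{Ki}. For Euler characteristics of $q$-difference equations with $|q|\neq1$, see \cite{RS}.

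The exact sequence behind our Serre duality is analogous to the one used by Crew \cite{Cr} for overconvergent isocrystals. The proof of Theorem \ref{algebraization} adapts Atiyah's proof \cite{At} of Weil's criterion for the existence of a holomorphic connection. Diophantine conditions on exponents appear in the local results of B\'ezivin \cite{Be} and Di Vizio \cite{DV} on the convergence of formal solutions, and the implication (c)$\Rightarrow$(a) is of the same nature. Transcendental entire solutions of $q$-difference equations were known for specially chosen $q$ on the unit circle; see \cite{DLPS,Pe,EGY}. Our counterexample to fullness is a two-parameter variant of those series which works for every $q$.

\section{The category $\cM_q^{\an}$}

\subsection{Objects and their cohomology}
Every $M\in\cM_q^{\an}$ is a free $\cO$-module of finite rank \cite[\S3.1]{SV}. We identify $M$ with $\cO^n$ and write
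$$Tf(z)=\Phi(z)f(qz),\qquad P=T-1$$
for the actions of $\sigma$ and $\sigma-1$. Then $T^kf(z)=\Phi^{(k)}(z)f(q^kz)$, where $\Phi^{(k)}(z)=\Phi(z)\Phi(qz)\cdots\Phi(q^{k-1}z)$. An element of $\ker P$ that vanishes at one point vanishes on a dense subset of a circle. Hence $h^0(M)\leq n$.

We compute $\Ext$ groups in the category of all modules. The resolution in \cite[Lemma 11.2]{LL} uses only that $M$ is free over the ring of functions. In both categories it gives
\begin{equation}\label{ext}
\Ext^\bullet(M,N)=H^\bullet(M^\vee\otimes N),
\end{equation}
compatibly with $F$.

We give $\bbC^n$ the $\ell^1$-norm and matrices the operator norm. For $f=\sum f_kz^k$ put
$$\|f\|_t=\sum_k|f_k|e^{tk},\qquad\|f\|_{[r]}=\sum_k|f_k|e^{r|k|}.$$
The norms $\|\cdot\|_{[r]}$, $r\geq0$, define the Fr\'echet topology of $M$. A continuous operator $X$ on $M$ has $n\times n$ matrix entries $X(j,k)$, defined by $X(z^kv)=\sum_jz^jX(j,k)v$. Since $T(j,k)=q^k\Phi_{j-k}$, we have
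\begin{equation}\label{decay}
|P(j,k)|\leq C_re^{-r|j-k|}\quad\text{for every }r.
\end{equation}

If $h^1(M)<\infty$, the open mapping theorem shows that $PM$ is closed and that there is a continuous operator $G$ on $M$ with
\begin{equation}\label{parametrix}
GP=1-K_0,\qquad PG=1-K_1,
\end{equation}
where $K_i$ is a continuous projection of rank $h^i(M)$.

\subsection{Lyapunov exponents}
Put
$$L^j(t)=\lim_{k\to\infty}\frac1k\int_0^1\log\bigl|\wedge^j\Phi^{(k)}(e^{t+2\pi ix})\bigr|\,dx,\qquad L_j=L^j-L^{j-1}.$$
These functions do not depend on the basis. We use the following facts, valid for any invertible holomorphic $\Phi$ on an annulus. Recall that holomorphic vector bundles on an annulus or a punctured disc are trivial.

\begin{enumerate}
\item[(L1)] Each $L^j$ is convex and piecewise affine with slopes in $\frac1{n!}\bbZ$ \cite[Thms 1.3, 1.4]{AJS}. The function $L^n$, the mean of $\log|\det\Phi|$, is affine, and its slope is the winding number of $\det\Phi$.
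\item[(L2)] Suppose that $L_j(t)>L_{j+1}(t)$ and that $L^j$ is affine near $t$. Then on an annulus around $|z|=e^t$ the bundle is the direct sum of two $T$-invariant holomorphic subbundles, with Lyapunov exponents $L_1,\dots,L_j$ and $L_{j+1},\dots,L_n$ \cite[Thm 1.2 and \S3]{AJS}.
\item[(L3)] $\frac1k\log\max_{|z|=e^t}|\Phi^{(k)}(z)|\to L_1(t)$ as $k\to\infty$ \cite[Thm 1]{Fu}.
\end{enumerate}

\begin{defn}
A real number $t$ is \textbf{regular} for $M$ if, in a neighborhood of $t$, each $L_j$ is affine and is either nowhere zero or identically zero.
\end{defn}

By (L1) the non-regular numbers form a locally finite set. Let $t$ be regular. Applying (L2) at most twice, we find $\delta\in(0,1)$ such that all of $[t-2\delta,t+2\delta]$ is regular, and a holomorphic change of basis near the annulus $|\log|z|-t|\leq2\delta$ after which
\begin{equation}\label{splitting}
T=T_+\oplus T_0\oplus T_-,\qquad\Phi=\Phi_+\oplus\Phi_0\oplus\Phi_-.
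\end{equation}
Here the Lyapunov exponents of the three blocks are positive, zero and negative throughout the annulus. By (L3), on continuous functions on any of its circles, $T_-$ and $T_+^{-1}$ have spectral radius less than $1$ and $\|T_0^k\|\leq e^{o(k)}$.

The function $\ell=\max_{0\leq j\leq n}L^j$ is convex, and at a regular $t$ its slope is the winding number of $\det\Phi_+$. So $\omega(M)\in\bbZ_{\geq0}\cup\{\infty\}$, and $\omega(M)<\infty$ if and only if $\ell(t)=O(|t|)$.

\begin{lemma}\label{omega dual}
$\omega(M^\vee)=\omega(M)=\omega(M(c))$.
\end{lemma}

\begin{proof}
The Lyapunov exponents of $M^\vee$ are the $-L_j$, so dualizing replaces $\ell$ by $\ell-L^n$. Those of $M(c)$ are the $L_j+\log|c|$, so twisting changes $\ell$ by a bounded function.
\end{proof}

\subsection{Interpolation along an orbit}
Write $q=e^{2\pi i\alpha}$, and let $Q_m$ be the denominators of the convergents of $\alpha$. With $\|\cdot\|_{\bbZ}$ denoting the distance to $\bbZ$, we have
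\begin{equation}\label{convergents}
\|Q_m\alpha\|_{\bbZ}<\frac1{Q_{m+1}},\qquad\|k\alpha\|_{\bbZ}>\frac1{2Q_m}\quad\text{for }0<|k|<Q_m.
\end{equation}
For $0\leq j<k$ put
$$w_k(x)=\prod_{i=0}^{k-1}(x-q^i),\qquad w_{k,j}(x)=\frac{w_k(x)}{x-q^j},\qquad\Lambda_{k,j}(x)=\frac{w_{k,j}(x)}{w_{k,j}(q^j)}.$$

\begin{lemma}\label{interpolation}
Uniformly in $0\leq j<k\leq Q_m$, the number $|w_{k,j}(q^j)|^{-1}$ and the sums of the absolute values of the coefficients of $w_k$ and $\Lambda_{k,j}$ are at most $e^{o(Q_m)}$.
\end{lemma}

\begin{proof}
Put $Q=Q_m$. For $0<\eta<1$ the function $\phi(x)=\log\max(|1-x|,\eta)$ is continuous on the unit circle. Its mean $c_\eta$ is nonnegative and tends to $0$ with $\eta$. By equidistribution, its sum over any $k\leq Q$ consecutive points of an orbit is $kc_\eta+o(Q)$, uniformly. Hence $|w_k|$ and $|w_{k,j}|$ are at most $e^{c_\eta Q+o(Q)}$ on the unit circle, and so are their coefficients.

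By \eqref{convergents}, among the points $q^i$, $0\leq i<k$, the $r$-th one on either side of $q^j$ is at distance at least $2r/Q$ from $q^j$. Therefore
$$\log|w_{k,j}(q^j)|\geq\sum_{i\neq j}\phi(q^{i-j})-2\sum_{r\geq1}\log^+\frac{\eta Q}{2r}\geq-o(Q)-\eta Q.$$
Now let $\eta\to0$.
\end{proof}

\section{Finiteness of cohomology}

\begin{prop}\label{Hausdorff finite}
If $\omega(M)<\infty$, then the continuous functionals on $M$ that vanish on $PM$ form a finite dimensional space. In particular, if $H^1(M)$ is also Hausdorff, then $h^1(M)<\infty$.
\end{prop}

\begin{proof}
Choose $C_0\geq0$ with $L_1(t)\leq C_0|t|$ for $|t|\geq1$. Let $\mu_1,\dots,\mu_D$ be linearly independent continuous functionals with $\mu_i\circ T=\mu_i$. They are bounded for some norm $\|\cdot\|_{[b]}$ with $b\geq1$. We denote dual norms by an asterisk. The functional $\mu_{i,k}(f)=\mu_i(z^{-k}f)$ satisfies $\mu_{i,k}\circ T=q^k\mu_{i,k}$.

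Put $Q=Q_m$ and $N=\lfloor DQ/2n\rfloor$. Since $n(2N-1)<DQ$, there is a combination
$$\mu=\sum_{i=1}^D\sum_{k=0}^{Q-1}c_{ik}\mu_{i,k},\qquad\max|c_{ik}|=1,$$
that kills $z^j\bbC^n$ for all $|j|<N$. Then
$$\|\mu\|^*_{[2b]}\leq e^{-bN}\|\mu\|^*_{[b]}\leq e^{-bN+bQ+o(Q)}.$$
Take $k$ with $\max_i|c_{ik}|=1$. The functional $\mu\circ\Lambda_{Q,k}(T)=\sum_ic_{ik}\mu_{i,k}$ has $\|\cdot\|^*_{[2b]}$-norm at least $ce^{-2bQ}$, with $c>0$ independent of $m$, because the $\mu_i$ are independent.

On the other hand, (L3) and the Cauchy estimates on the circles $|z|=e^{\pm3b}$ show that $T^j$ has norm at most $e^{3bC_0Q+o(Q)}$ for $\|\cdot\|_{[2b]}$ when $0\leq j\leq Q$. By Lemma \ref{interpolation}, so does $\Lambda_{Q,k}(T)$. Thus
$$-2bQ\leq-bN+bQ+3bC_0Q+o(Q),$$
and letting $m\to\infty$ gives $D\leq6n(1+C_0)$. The last assertion follows from the Hahn--Banach theorem.
\end{proof}

\begin{prop}\label{twists}
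If $\omega(M)<\infty$, then $h^1(M(c))<\infty$ for all $c$ outside at most $2n$ circles centered at $0$.
\end{prop}

\begin{proof}
We have $L^j\leq\ell=O(|t|)$. By (L1), every $L^j$, and hence every $L_j$, is affine for $t\gg0$ and for $t\ll0$. Exclude the values of $|c|$ for which one of the $2n$ affine functions $L_j+\log|c|$ is identically zero. Then every $t$ with $|t|$ large is regular for $M(c)$, and there is no middle block in \eqref{splitting}. For such $t$,
$$\max_{|z|=e^t}|f|\leq C_t\max_{|z|=e^t}|(cT-1)f|.$$
By the maximum principle $cT-1$ has closed image. Apply Proposition \ref{Hausdorff finite} and Lemma \ref{omega dual}.
\end{proof}

\section{The Riemann--Roch theorem}

This section is devoted to the following statement.

\begin{thm}\label{index}
If $M\in\cM_q^{\an}$ and $h^1(M)<\infty$, then $\omega(M)<\infty$ and $\chi(M)=-\omega(M)$.
\end{thm}

Fix $G,K_0,K_1$ as in \eqref{parametrix}. Since $G$ is continuous and the $K_i$ are continuous of finite rank, there is $R_0\geq0$ such that
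\begin{equation}\label{R0}
\|Gf\|_{[0]}\leq C\|f\|_{[R_0]},\qquad\|K_if\|_{[r]}\leq C_r\|f\|_{[R_0]}\quad\text{for all }r.
\end{equation}

\subsection{The index as a flow}
For $a\in\bbZ$ let $\theta_a$ be the characteristic function of $[a,\infty)$, and put
\begin{equation}\label{flow}
\nu_a=\sum_{j,k\in\bbZ}\bigl(\theta_a(j)-\theta_a(k)\bigr)\tr\bigl(G(k,j)P(j,k)\bigr).
\end{equation}
In a nonzero term $|j|,|k|\leq|a|+|j-k|$. So the sum converges absolutely by \eqref{decay} and \eqref{R0}.

\begin{lemma}\label{flow lemma}
The limits $\nu_{\pm\infty}=\lim_{a\to\pm\infty}\nu_a$ exist, and $\chi(M)=\nu_{-\infty}-\nu_{+\infty}$.
\end{lemma}

\begin{proof}
We have $\nu_a-\nu_{a+1}=\tr(PG-GP)(a,a)=\tr(K_0-K_1)(a,a)$. For a continuous operator $K$ of finite rank, $\sum_a\tr K(a,a)$ converges absolutely to the trace of $K$.
\end{proof}

\begin{prop}\label{key}
For every regular $t>R_0+2$ we have $\nu_{+\infty}=\ell'(t)$.
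\end{prop}

The proposition gives $\ell'(+\infty)=\nu_{+\infty}$. The substitution $z\mapsto z^{-1}$ replaces $q$ by $q^{-1}$, $\ell(t)$ by $\ell(-t)$, and $\nu_a$ by $-\nu_{1-a}$. So we also get $\ell'(-\infty)=\nu_{-\infty}$, and Theorem \ref{index} follows from Lemma \ref{flow lemma}. The rest of the section proves Proposition \ref{key}.

\subsection{Ranges of degrees without small divisors}
The \emph{support} of $f=\sum f_kz^k$ is the set of $k$ with $f_k\neq0$.

\begin{lemma}\label{few}
Let $s$ be regular and $c>0$. For $m$ large, there do not exist $n+1$ nonzero elements $f^{(0)},\dots,f^{(n)}\in M$ with disjoint supports in $[0,Q_m)$ such that $\|Pf^{(i)}\|_s\leq e^{-cQ_m}\|f^{(i)}\|_s$ for all $i$.
\end{lemma}

\begin{proof}
Suppose they exist, and put $Q=Q_m$, $z_0=e^s$. Some linear combination $f$ satisfies $f(q^Qz_0)=0$ and $\|f\|_s=1$. As the supports are disjoint, $\|Pf\|_s\leq e^{-cQ}$, and so $|Pf|\leq e^{-cQ}$ on the circle $|z|=e^s$.

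On this circle let $f^+,f^0,f^-$ be the components of $f$ in the splitting \eqref{splitting}. The operators $T_\pm-1$ are invertible on continuous functions, so $|f^\pm|\leq Ce^{-cQ}$. For $0\leq j<Q$, the function $T_0^{Q-j}f^0$ vanishes at $q^jz_0$. Evaluating the identity
$$T_0^{Q-j}f^0-f^0=\sum_{i=0}^{Q-j-1}T_0^i(T_0-1)f^0$$
at this point gives $|f^0(q^jz_0)|\leq e^{-cQ+o(Q)}$. Hence $|f(q^jz_0)|\leq e^{-cQ+o(Q)}$ for $0\leq j<Q$. But $f$ is a polynomial of degree less than $Q$, so
$$f(z)=\sum_{j=0}^{Q-1}f(q^jz_0)\Lambda_{Q,j}(z/z_0).$$
Lemma \ref{interpolation} gives $\|f\|_s\leq e^{-cQ+o(Q)}$, a contradiction.
\end{proof}

From now on fix a regular $t>R_0+2$, and $\delta\in(0,1)$ as in \eqref{splitting}.

\begin{lemma}\label{window}
There are integers $N_m\leq Q_m$, with $Q_m/N_m$ bounded, such that
$$\|G(z^kv)\|_s\leq e^{o(N_m)}e^{sk}|v|$$
uniformly for $s=t\pm\delta$, $N_m\leq k\leq4N_m$ and $v\in\bbC^n$.
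\end{lemma}

\begin{proof}
Choose $R>0$ with $\|Gf\|_{[t+2]}\leq C\|f\|_{[R]}$, and an integer $\kappa\geq\max(4R,t+1)$. Choose $\epsilon_m\to0$ so slowly that the conclusion of Lemma \ref{few} holds for large $m$ with $c=\epsilon_m$ and both $s=t\pm\delta$.

For $N=\kappa^{2i+1}\lfloor Q_m/\kappa^{4n+2}\rfloor$, $0\leq i\leq2n$, the $2n+1$ intervals $I=[N/\kappa,\kappa N)$ are disjoint and lie in $[0,Q_m)$. By Lemma \ref{few}, at least one of them has the property
\begin{equation}\label{lower}
\|f\|_s\leq e^{\epsilon_mQ_m}\|Pf\|_s\quad\text{for }s=t\pm\delta\text{ and all }f\text{ supported in }I.
\end{equation}
Let $N_m=N$ correspond to this interval.

Let $N\leq k\leq4N$, $|v|=1$, and $u=G(z^kv)$. Write $u=u'+u_I+u''$, with the three terms supported below $I$, in $I$, and above $I$. Since $R_0+1<s<t+1$, we have
\begin{align*}
\|u'\|_s&\leq e^{sN/\kappa}\|u\|_{[0]}\leq Ce^{N+R_0k}\leq Ce^{sk},\\
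\|u''\|_s&\leq e^{-\kappa N}\|u\|_{[t+2]}\leq Ce^{-\kappa N+Rk}\leq C.
\end{align*}
Also $Pu=z^kv-K_1(z^kv)$ satisfies $\|Pu\|_s\leq Ce^{sk}$ by \eqref{R0}. As $P$ is bounded for $\|\cdot\|_s$, it follows that $\|Pu_I\|_s\leq Ce^{sk}$. Now apply \eqref{lower} to $u_I$.
\end{proof}

\subsection{An index for sequences of matrices}
We write $N=N_m$, and limits are taken as $m\to\infty$. Let $\cB$ be the Banach algebra of block matrices $X=(X(j,k))_{j,k\in\bbZ}$ with
$$\|X\|=\sup_k\sum_j|X(j,k)|e^{\delta|j-k|}<\infty.$$
We use the same notation for any block size up to $n$. The elements of $\cB$ are bounded operators on $\ell^2$. Let $\Theta\in\cB$ be the projection onto the indices $\geq0$. For $Y\in\cB$ the entries of $[\Theta,Y]$ are bounded by $\|Y\|e^{-\delta(|j|+|k|)}$, so $[\Theta,Y]$ is of trace class. Put
$$\tau(X,Y)=\Tr\bigl(X[\Theta,Y]\bigr)=\sum_{j,k}\bigl(\theta_0(j)-\theta_0(k)\bigr)\tr\bigl(X(k,j)Y(j,k)\bigr).$$

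Let $\cA$ be the algebra of sequences $(X_m)$ in $\cB$ with $\|X_m\|\leq e^{o(N)}$. Let $\cJ\subset\cA$ consist of the sequences for which there is $c>0$ such that, for large $m$,
\begin{equation}\label{small}
|X_m(j,k)|\leq e^{-cN}\quad\text{whenever }|j|,|k|\leq cN.
\end{equation}
Then $\cJ$ is a two-sided ideal. Indeed, let $|j|,|k|\leq cN/2$. In the sum $\sum_iX(j,i)Y(i,k)$, the terms with $|i|\leq cN$ are controlled by \eqref{small}, and the others add up to at most $e^{-c\delta N/2+o(N)}$. The new constant $c$ depends only on the old one and on $\delta$. Splitting the sum for $\tau$ in the same way shows that $\tau(X_m,Y_m)\to0$ if $X,Y\in\cA$ and one of them is in $\cJ$.

Suppose $U\in\cA$ is invertible modulo $\cJ$, with inverse $V$. We define $\ind U$ to be the sequence $\tau(V_m,U_m)$, taken modulo sequences that tend to $0$. It does not depend on the choice of $V$. It is additive on block diagonal matrices, and it vanishes on sequences of scalars of absolute value $1$.

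\begin{lemma}\label{ind}
Let $U,U'\in\cA$ be invertible modulo $\cJ$.

(1) $\ind(UU')=\ind U+\ind U'$.

(2) $\ind U=o(N)$.

(3) If $X\in\cB$ has spectral radius less than $1$ and $|\zeta_m|=1$, then $\ind(\zeta_mX-1)=0$.

(4) Let $\Psi$ be an invertible holomorphic matrix near $|\log|z||\leq2\delta$. Then the operator $f(z)\mapsto\Psi(z)f(qz)$ is invertible in $\cB$, and its index is the winding number of $\det\Psi$.
\end{lemma}

\begin{proof}
(1) Let $V,V'$ be the inverses. The Leibniz rule and cyclicity of the trace give
$$\tau(V'V,UU')=\tau(U'V'V,U)+\tau(V'VU,U')=\tau(V,U)+\tau(V',U')+o(1).$$

(2) Put $Z=V[\Theta,U]$ and $E=\Theta+Z$. Then $E\equiv V\Theta U$ modulo $\cJ$, so $E^2-E\in\cJ$. Moreover
$$|Z(j,k)|\leq e^{o(N)}e^{-\delta(|j|+|k|)/2}.$$
Fix a small $\epsilon>0$ and let $\Pi$ be the projection onto the indices $|k|\leq\epsilon N$. The finite matrix $E'=\Pi E\Pi$ satisfies
$$E'^2-E'=\Pi(E^2-E)\Pi-\Pi Z(1-\Pi)Z\Pi,$$
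which tends to $0$ in norm. So for large $m$ the eigenvalues of $E'$ have absolute value at most $2$. Therefore
$$|\Tr Z|=|\Tr E'-\Tr\Pi\Theta|+o(1)\leq3n(2\epsilon N+1)+o(1).$$
As $\epsilon$ is arbitrarily small, this proves (2).

(3) The inverse is $-\sum_{i\geq0}(\zeta_mX)^i$, which is bounded in $m$. We have $(i+1)\tau(X^i,X)=\Tr[\Theta,X^{i+1}]=0$, since a commutator with $\Theta$ has zero diagonal.

(4) Invertibility is clear. The operator $f(z)\mapsto f(qz)$ commutes with $\Theta$, so it has index $0$. For multiplication by $\Psi$,
$$\tau(\Psi^{-1},\Psi)=\sum_dd\,\tr\bigl((\Psi^{-1})_{-d}\Psi_d\bigr)=\frac1{2\pi i}\oint\tr(\Psi^{-1}d\Psi).\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Rescale $z$ so that the circle $|z|=e^t$ becomes the unit circle. This multiplies each entry $X(j,k)$ by $e^{t(j-k)}$. It leaves $\nu_a$ unchanged and preserves the form of \eqref{decay}. From \eqref{R0} and Lemma \ref{window} we now have
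\begin{gather}
|G(j,k)|\leq Ce^{C(|j|+|k|)},\qquad|K_i(j,k)|\leq Ce^{-k}\quad\text{for }k\geq0,\label{crude}\\
\sum_j|G(j,k)|e^{\delta|j-k|}\leq e^{o(N)}\quad\text{for }N\leq k\leq4N.\label{fine}
\end{gather}

\smallskip\noindent\emph{Step 1: approximate inverses.}
Let $\Pi$ be the projection onto the indices in $[N,4N]$. For an integer $a\in[2N,3N]$ put
$$U=z^{-a}Pz^a=q^aT-1,\qquad V=z^{-a}G\Pi z^a.$$
By \eqref{fine}, $\|V\|\leq e^{o(N)}$. We have
$$PG\Pi-1=(\Pi-1)-K_1\Pi,\qquad G\Pi P-1=-K_0-G(1-\Pi)P.$$
The entries of these two matrices with $j,k\in[3N/2,7N/2]$ are $O(e^{-N})$. For the term $G(1-\Pi)P$, this holds because only entries $P(i,k)$ with $|i-k|\geq N/2$ occur, and $r$ in \eqref{decay} may be taken large compared with the constant in \eqref{crude}. So $UV-1$ and $VU-1$ satisfy \eqref{small} with $c=1/2$. All these bounds are uniform in $a$.

The number $\tau(V,U)$ is the sum \eqref{flow} restricted to $j\in[N,4N]$. The omitted nonzero terms have $|j-k|\geq N$, so their sum tends to $0$ for the same reason. Hence, for every sequence $a_m\in[2N,3N]$,
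\begin{equation}\label{ind U}
\ind(q^{a_m}T-1)=\nu_{+\infty}.
\end{equation}

\smallskip\noindent\emph{Step 2: the hyperbolic blocks.}
The change of basis in \eqref{splitting} is an invertible element of $\cB$, so conjugation by it does not affect indices. The diagonal blocks of the conjugate of $V$ are inverses modulo $\cJ$ of the operators $q^aT_+-1$, $q^aT_0-1$, $q^aT_--1$, again with bounds uniform in $a$.

By (L3) and the Cauchy estimates on $|z|=e^{\pm2\delta}$, the elements $T_-$ and $T_+^{-1}$ of $\cB$ have spectral radius less than $1$, and $\|T_0^k\|\leq e^{o(k)}$ in $\cB$. Lemma \ref{ind} gives $\ind(q^{a_m}T_--1)=0$. Writing $\zeta T_+-1=-\zeta T_+(\zeta^{-1}T_+^{-1}-1)$, it also gives $\ind(q^{a_m}T_+-1)=\ind T_+=\ell'(t)$. So by \eqref{ind U},
\begin{equation}\label{gamma}
\ind(q^{a_m}T_0-1)=\gamma:=\nu_{+\infty}-\ell'(t)
\end{equation}
for every sequence $a_m\in[2N,3N]$. If the middle block is absent, this says that $\gamma=0$ and we are done.

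\smallskip\noindent\emph{Step 3: the middle block.}
Put $W=q^{3N}T_0$. For $0\leq j<N$ the operator
$$W-q^j=q^j(q^{3N-j}T_0-1)$$
has an inverse $G_j$ modulo $\cJ$ given by Step 2, with bounds uniform in $j$. For $1\leq k\leq N$ put
$$U_k=w_k(W),\qquad V_k=\sum_{j=0}^{k-1}\frac{G_j}{w_{k,j}(q^j)},$$
and put $U_0=V_0=1$. Since $N\leq Q_m=O(N)$ and $\|W^i\|\leq e^{o(i)}$, Lemma \ref{interpolation} shows that $U_k$, $V_k$ and $\Lambda_{k,j}(W)$ have norm at most $e^{o(N)}$, uniformly in $j$ and $k$. As $\sum_j\Lambda_{k,j}=1$, we have
\begin{align*}
U_kV_k-1&=\sum_j\Lambda_{k,j}(W)\bigl((W-q^j)G_j-1\bigr),\\
V_kU_k-1&=\sum_j\bigl(G_j(W-q^j)-1\bigr)\Lambda_{k,j}(W).
\end{align*}
Each sum has at most $N$ terms, and they satisfy \eqref{small} with a common constant. Thus for every sequence $k_m\in[0,N]$, the sequence $V_{k_m}$ is an inverse of $U_{k_m}$ modulo $\cJ$.

Put $b_{m,k}=\tau(V_k,U_k)$. Since $U_{k+1}=U_k(W-q^k)$, Lemma \ref{ind}(1) and \eqref{gamma} give $b_{m,k_m+1}-b_{m,k_m}\to\gamma$ for every sequence $k_m\in[0,N)$. Choosing $k_m$ to maximize the error, we see that the convergence is uniform in $k$. As $b_{m,0}=0$, we get
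$$b_{m,N}=\gamma N+o(N).$$
But $b_{m,N}=o(N)$ by Lemma \ref{ind}(2). Hence $\gamma=0$. This proves Proposition \ref{key} and Theorem \ref{index}.\qed

\subsection{Proof of Theorem \ref{RR}}
If $\omega(M)=\infty$, then $h^1(M)=\infty$ by Theorem \ref{index}, and both sides of the formula are $-\infty$. Suppose $\omega(M)<\infty$. If $H^1(M)$ is Hausdorff, the formula follows from Proposition \ref{Hausdorff finite} and Theorem \ref{index}. Conversely, the formula forces $h^1(M)<\infty$, so $H^1(M)$ is Hausdorff. This proves (1).

Part (2) is Proposition \ref{twists}. Part (3) is Lemma \ref{omega dual} together with Corollary \ref{omega alg} below.\qed

\section{Serre duality and the Euler form}

Put $\chi(M,N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. Theorem \ref{RR}(1), Lemma \ref{omega dual} and \eqref{ext} have the following consequence.

\begin{cor}\label{symmetry}
Let $M,N\in\cM_q^{\an}$.

(1) If $H^1(M)$ and $H^1(M^\vee)$ are Hausdorff, then $\chi(M)=\chi(M^\vee)$.

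(2) If $\Ext^1(M,N)$ and $\Ext^1(N,M)$ are Hausdorff, then
$$\chi(M,N)=\chi(N,M)=-\omega(M^\vee\otimes N).$$
\end{cor}

To obtain a duality of vector spaces we bring in the two ends of $\bbC^*$. For $x\in\{0,\infty\}$ let $\cR_x$ be the ring of germs of holomorphic functions on punctured neighborhoods of $x$. Let $\ct:\cR_x\to\bbC$ be the constant term of the Laurent expansion; it is $\sigma$-invariant. Let $H^0_x(M)$ and $H^1_x(M)$ be the kernel and cokernel of $\sigma-1$ on $\cR_x\otimes_\cO M$. Put
$$H^i_\partial(M)=H^i_0(M)\oplus H^i_\infty(M),\qquad H^1_!(M)=\ker\bigl(H^1(M)\to H^1_\partial(M)\bigr).$$

\begin{thm}\label{Serre}
Suppose that $h^1(M)$ and $h^1(M^\vee)$ are finite.

(1) There is an exact sequence
\begin{multline*}
0\to H^0(M)\to H^0_\partial(M)\to H^1(M^\vee)^*\\
\to H^1(M)\to H^1_\partial(M)\to H^0(M^\vee)^*\to0.
\end{multline*}

(2) For $x\in\{0,\infty\}$, the pairing
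$$H^0_x(M^\vee)\times H^1_x(M)\to\bbC,\qquad(\phi,\psi)\mapsto\ct\langle\phi,\psi\rangle,$$
is a perfect pairing of finite dimensional spaces.

(3) There is a canonical isomorphism $H^1_!(M)\simeq H^1_!(M^\vee)^*$.
\end{thm}

\begin{proof}
(1) Let $(M^\vee)'$ be the continuous dual of $M^\vee$. Consider the $\sigma$-equivariant sequence
$$0\to M\to(\cR_0\otimes M)\oplus(\cR_\infty\otimes M)\to(M^\vee)'\to0,$$
in which $(f_0,f_\infty)$ goes to the functional $g\mapsto\ct\langle g,f_\infty\rangle-\ct\langle g,f_0\rangle$.

In a basis, $(M^\vee)'$ is the space of formal series $\sum_{k\in\bbZ}u_kz^k$ with $|u_k|\leq Ce^{C|k|}$, and the map is $f_\infty-f_0$. It is surjective, because the nonnegative part of such a series converges near $0$ and the negative part converges near $\infty$. Its kernel consists of the Laurent series that converge near both ends, hence on all of $\bbC^*$. So the sequence is exact.

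Transposing \eqref{parametrix} for $M^\vee$ shows that the kernel and cokernel of $\sigma-1$ on $(M^\vee)'$ are $H^1(M^\vee)^*$ and $H^0(M^\vee)^*$. The snake lemma gives (1).

(2) The pairing is well defined, since $\ct$ is $\sigma$-invariant. If $\ct\langle\phi,z^kv\rangle=0$ for all $k$ and $v$, then $\phi=0$. Therefore
$$\dim H^0_x(M^\vee)\leq\dim H^1_x(M),\qquad\dim H^0_x(M)\leq\dim H^1_x(M^\vee).$$
By (1), these spaces are finite dimensional and
$$\dim H^0_\partial(M)-\dim H^1_\partial(M)=\chi(M)-\chi(M^\vee).$$
Adding the same identity for $M^\vee$, we see that the four inequalities add up to an equality. So each of them is an equality.

(3) By (1), $H^1_!(M)$ is the cokernel of $H^0_\partial(M)\to H^1(M^\vee)^*$. By (2), applied to $M^\vee$ and with a sign at $x=0$, this map is the transpose of $H^1(M^\vee)\to H^1_\partial(M^\vee)$.
\end{proof}

\section{Algebraization}

We prove the existence part of Theorem \ref{algebraization}. The main step is local.

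\begin{prop}\label{local model}
Let $M\in\cM_q^{\an}$ with $\dim\Ext^1(M,M)<\infty$, and let $x\in\{0,\infty\}$. Then $\cR_x\otimes M$ has a basis in which the matrix of $\sigma$ has Laurent polynomial entries.
\end{prop}

\begin{proof}
The module $M^\vee\otimes M$ is self-dual under the trace pairing, so Theorem \ref{Serre} applies to it. Hence the algebra of $\cR_x$-linear endomorphisms of $\cR_x\otimes M$ commuting with $\sigma$ is finite dimensional, and $N=\cR_x\otimes M$ has the following property.

\smallskip
$(*)$ \emph{An $\cR_x$-linear endomorphism $\psi$ of $N$ has the form $B-\sigma B\sigma^{-1}$, with $B$ an $\cR_x$-linear endomorphism, provided that $\ct\tr(\phi\psi)=0$ for all $\cR_x$-linear $\phi$ commuting with $\sigma$.}
\smallskip

Decompose $\cR_x\otimes M$ by a complete set of primitive orthogonal idempotents of this algebra. The summands are vector bundles on a punctured disc, so they are free. Each of them inherits $(*)$: extend $\psi$ by zero and take the corresponding block of $B$. It suffices to treat one summand $N$, of rank $r$. Every endomorphism of $N$ that commutes with $\sigma$ is the sum of a scalar and a nilpotent one.

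By a connection on $N$ we mean a $\bbC$-linear map $\nabla$ with $\nabla(fu)=zf'u+f\nabla u$. The operator $z\,d/dz$ commutes with $\sigma$ on functions. Hence
$$\at(\nabla)=\nabla-\sigma\nabla\sigma^{-1}$$
is $\cR_x$-linear, and $\at(\nabla+B)=\at(\nabla)+B-\sigma B\sigma^{-1}$. So for $\phi$ commuting with $\sigma$, the number $\ct\tr(\phi\at(\nabla))$ does not depend on $\nabla$.

We claim that this number is zero when $\phi$ is nilpotent. The set of points where the rank of $\phi^j$ drops is discrete and invariant under multiplication by $q$, so it is empty. Thus the kernels of the $\phi^j$ form a flag of $\sigma$-invariant subbundles. Take a basis adapted to this flag, and let $\nabla$ be $z\,d/dz$ in this basis. Then $\at(\nabla)$ preserves the flag and $\phi\at(\nabla)$ lowers it. Its trace is therefore zero, as claimed.

Put $\mu=\frac1r\ct\tr\at(\nabla)$. By the claim, $\psi=\at(\nabla)-\mu$ satisfies the hypothesis of $(*)$. Replacing $\nabla$ by $\nabla-B$, we obtain a connection with $\at(\nabla)=\mu$, that is,
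\begin{equation}\label{Heisenberg}
\nabla\sigma-\sigma\nabla=\mu\sigma.
\end{equation}

A holomorphic connection on a punctured disc is determined up to isomorphism by its monodromy. So $N$ has a basis in which $\nabla=z\,d/dz+C$ with $C$ a constant matrix. Let $\sum_k\Psi_kz^k$ be the matrix of $\sigma$ in this basis. Then \eqref{Heisenberg} becomes
$$[C,\Psi_k]=(\mu-k)\Psi_k\qquad(k\in\bbZ).$$
The operator $[C,-]$ has finitely many eigenvalues, so only finitely many $\Psi_k$ are nonzero.
\end{proof}

\begin{cor}\label{existence}
If $\dim\Ext^1(M,M)<\infty$, then $M\simeq N^{\an}$ for some $N\in\cM_q$.
\end{cor}

\begin{proof}
Use the two bases of Proposition \ref{local model} to extend $M$ to a holomorphic vector bundle on $\mathbb P^1$. This bundle is a direct sum of line bundles $\cO_{\mathbb P^1}(d_i)$ \cite{Gr}. So $M$ has an $\cO$-basis whose transition matrices to the two local bases are meromorphic at $0$ and $\infty$. In this basis, the matrix $\Phi$ of $\sigma$ is holomorphic and invertible on $\bbC^*$ and meromorphic at $0$ and $\infty$. Thus $\Phi\in\GL_n(A)$, and we take for $N$ the $A$-span of the basis.
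\end{proof}

\section{Comparison of algebraic and analytic cohomology}

\subsection{Products of small divisors}
For $q$ such that $\sum_kx^k/\prod_{i=1}^k(1-q^i)$ converges, the next lemma is contained in \cite[Prop.~1.1]{DV}. We need it for all $q$.

\begin{lemma}\label{product}
Suppose that $|1-\lambda q^k|\geq e^{-Ck}$ for all $k\geq1$. Then
$$\sum_{k=1}^j\log^+\frac1{|1-\lambda q^k|}=O(j).$$
\end{lemma}

\begin{proof}
We may assume that $\lambda=e^{2\pi i\beta}$ with $\beta$ real. Put $x_k=\|\beta+k\alpha\|_{\bbZ}$. After increasing $C$ we have $x_k\geq e^{-Ck}$, and it suffices to bound $\sum\log(1/x_k)$.

Let $j$ be large, and choose $m$ with $Q=Q_m\leq j<Q_{m+1}$. Put $B=\lceil j/Q\rceil$ and $\eta=\|Q\alpha\|_{\bbZ}$. Then $BQ\leq2j$ and $B\eta\leq2/Q$. By \eqref{convergents}, the points $\beta+r\alpha$, $1\leq r\leq Q$, are $1/2Q$-separated modulo $1$. Treating the nearest one on each side of $0$ separately, we get
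\begin{equation}\label{first block}
\sum_{r=1}^Q\log\frac1{x_r}\leq2CQ+2\sum_{i=1}^Q\log\frac{2Q}i=O(Q).
\end{equation}

Put $s_r=\sum_{b=0}^{B-1}\log(1/x_{r+bQ})$. If $x_r\geq2B\eta$, then $x_{r+bQ}\geq x_r/2$, so $s_r\leq B\log(2/x_r)$. The inequality $x_r<2B\eta$ implies $x_r<4/Q$, so it holds for at most $17$ values of $r$. For such an $r$, the $x_{r+bQ}$ are the absolute values of the terms of an arithmetic progression with step $\eta$. The term nearest to $0$ on each side contributes at most $2Cj$, and so
$$s_r\leq4Cj+2\sum_{i=1}^B\log\frac1{i\eta}\leq4Cj+2B\log\frac e{B\eta}\leq4Cj+2B\log\frac{2e}{x_r}.$$
Summing over $r$ and using \eqref{first block}, we get $\sum_rs_r=O(j)+O(BQ)=O(j)$.
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}
We first prove that (a) and (c) are equivalent. Let $\cE_x$ be the quotient of $\cR_x$ by the field of germs meromorphic at $x$. Then $\cO/A=\cE_0\oplus\cE_\infty$. So (a) holds if and only if $\sigma-1$ is bijective on $M\otimes_A\cE_x$ for both $x$. By the symmetry $z\mapsto z^{-1}$, it suffices to show that bijectivity for $x=\infty$ is equivalent to the condition on the exponents at $\infty$.

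The ring $\cD=\bbC(z)[\sigma,\sigma^{-1}]$ is a principal left ideal domain, and $M^\vee$ is cyclic \cite[Cor.~3.4]{LL}. Hence $\bbC(z)\otimes_AM^\vee\simeq\cD/\cD p$, where we may take
$$p=\sum_{j=0}^dz^{-j}p_j(\sigma),\qquad p_j\in S,\quad p_0\neq0.$$
For any $\cD$-module $E$, the operator $\sigma-1$ on $M\otimes_AE$ and the operator $p$ on $E$ both compute $\Ext^\bullet_{\cD}(\cD/\cD p,E)$. On series, $p$ is triangular:
\begin{equation}\label{triangular}
(pf)_k=p_0(q^k)f_k+\sum_{j=1}^dp_j(q^{k+j})f_{k+j}.
\end{equation}

Take first $E=\bbC((z^{-1}))$, with $\sigma$ replaced by $\lambda^{-1}\sigma$. On this module $p$ has a kernel if and only if $p_0(\lambda^{-1}q^k)=0$ for some $k\in\bbZ$; to construct an element of the kernel, start from the least such $k$ and solve downwards. So the exponents of $M$ at $\infty$ are the numbers $q^k/\rho$, where $\rho\in\bbC^*$ is a root of $p_0$. The condition on them is equivalent to
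\begin{equation}\label{p0}
|p_0(q^k)|\geq e^{-Ck}\quad\text{for some $C$ and all large }k.
\end{equation}

Now take $E=\cE_\infty$. Choose $k_0\geq1$ such that $p_0(q^k)\neq0$ for $k\geq k_0$. Let $X$ be the Fr\'echet space of entire functions $\sum_{k\geq k_0}f_kz^k$, with $p$ acting by \eqref{triangular} for $k\geq k_0$. This action is bijective on the polynomials in $X$, and the quotient of $X$ by them is $\cE_\infty$. So $p$ is bijective on $\cE_\infty$ if and only if it is bijective on $X$.

If it is, then $p^{-1}$ is continuous on $X$. The coefficient of $z^k$ in $p^{-1}z^k$ is $1/p_0(q^k)$, so \eqref{p0} holds.

Conversely, assume \eqref{p0}. The polynomial $p^{-1}z^k$ has degree $k$. By back substitution in \eqref{triangular}, its coefficients are bounded by
$$C^k\prod_{i=k_0}^k\max\bigl(1,|p_0(q^i)|^{-1}\bigr).$$
By Lemma \ref{product}, applied to each linear factor of $p_0$, this is at most $e^{C'k}$. So $\|p^{-1}z^k\|_{[r]}\leq ke^{(C'+r)k}$, and $p^{-1}$ extends continuously to $X$. This proves that (a) and (c) are equivalent.

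\begin{cor}\label{omega alg}
For $M\in\cM_q$ we have $\omega(M^{\an})=\rk_SM$.
\end{cor}

\begin{proof}
Twisting by $c$ multiplies the exponents by $c$ and changes neither $\omega$ nor $\rk_S$. So we may assume that no exponent has absolute value $1$. Then (c) holds, hence so does (a). Compare Theorem \ref{index} with \eqref{LLRR}.
\end{proof}

We return to the theorem. Clearly (a) implies (b). Assume (b). The map $H^0(M)\to H^0(M^{\an})$ is injective. The map $H^1(M)\to H^1(M^{\an})$ has dense image in a finite dimensional Hausdorff space, so it is surjective. By Theorem \ref{index}, Corollary \ref{omega alg} and \eqref{LLRR},
$$\chi(M^{\an})=-\omega(M^{\an})=-\rk_SM=\chi(M).$$
Hence both maps are bijective.\qed

\subsection{Proofs of Theorem \ref{algebraization} and Corollary \ref{GAGA}}
Let $N,N'\in\cM_q$ with $\dim\Ext^1(N^{\an},N'^{\an})<\infty$. Theorem \ref{comparison}, applied to $N^\vee\otimes N'$, shows that $F$ is bijective on $\Hom(N,N')$ and on $\Ext^1(N,N')$. Together with Corollary \ref{existence}, this gives Theorem \ref{algebraization} and the equivalence in Corollary \ref{GAGA}.

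If $M\neq0$, then $\cO$ is a direct summand of $M^\vee\otimes M$. So a nonzero $\cC$ exists if and only if $h^1(\cO)<\infty$. The exponents of $A$ are the elements of $q^{\bbZ}$, so by Theorem \ref{comparison} this is equivalent to \eqref{dioph q}.\qed

\begin{remark}
Suppose that $q$ is algebraic and $M\in\cM_q$ is defined over $\overline{\bbQ}$. Then $p$ can be chosen over $\overline{\bbQ}$, so the exponents of $M$ are algebraic. By Liouville's inequality $M$ is Diophantine. Thus $F$ is fully faithful and preserves $\Ext^1$ on the full subcategory of all modules defined over $\overline{\bbQ}$.
\end{remark}

\section{Counterexamples}

In this section we prove Theorem \ref{counter} and show that the hypotheses of Theorems \ref{RR} and \ref{algebraization} cannot be relaxed in two natural ways.

\subsection{The functor $F$ is not full}

\begin{lemma}\label{entire}
There exist $a,b\notin q^{\bbZ}$ on the unit circle such that $\liminf_{k\to+\infty}|1-aq^k|^{1/k}=0$ and the series
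$$f(z)=\sum_{k\geq0}q^{-k(k+1)/2}\prod_{i=0}^{k-1}(1-aq^i)(1-bq^i)\,z^k$$
is an entire function.
\end{lemma}

\begin{proof}
Put $n_1=1$, $n_2=2$, $\epsilon_0=1$. Given $n_1<\dots<n_{j+1}$, choose $\epsilon_j>0$ with
$$\epsilon_j\leq\epsilon_{j-1}/2,\qquad\epsilon_j\leq e^{-jn_{j+1}},\qquad2\epsilon_j<\min_{0<i\leq2n_j}|1-q^i|.$$
Then choose $n_{j+2}>n_{j+1}$ with $|q^{-n_{j+2}}-q^{-n_j}|\leq\epsilon_j$. This is possible because the powers of $q^{-1}$ are dense in the circle.

Let $a$ and $b$ be the limits of $q^{-n_j}$ along odd and even $j$. Then $|1-aq^{n_j}|\leq2\epsilon_j$ for odd $j$, and $|1-bq^{n_j}|\leq2\epsilon_j$ for even $j$. The third condition on $\epsilon_j$ shows that $a,b\notin q^{\bbZ}$, and the second gives the assertion about $a$. For $n_j<k\leq n_{j+1}$, the product defining $f_k$ contains the factor with $i=n_j$. Hence $|f_k|\leq4^k\epsilon_j\leq4^ke^{-jk}$, and $f$ is entire.
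\end{proof}

With these $a$ and $b$ put
$$p=\sigma-z(1-a\sigma)(1-b\sigma),\qquad N=A_q/A_qp,\qquad M=A_q/A_q(\sigma-1)p.$$
The extreme coefficients of $p$ and $(\sigma-1)p$ as polynomials in $\sigma$ are units of $A$. So $N$ and $M$ lie in $\cM_q$ \cite[Remark 3.9]{LL}. There is an exact sequence
\begin{equation}\label{extension}
0\to A\to M\to N\to0,
\end{equation}
in which $1\in A$ goes to the class of $p$. For a series $g$ we have
\begin{equation}\label{pg}
(pg)_k=q^kg_k-(1-aq^{k-1})(1-bq^{k-1})g_{k-1}.
\end{equation}

\begin{prop}
We have $\Hom(M,A)=0$, while $M^{\an}\simeq\cO\oplus N^{\an}$. So $F$ is not full, and it sends the non-isomorphic objects $M$ and $A\oplus N$ to isomorphic ones.
\end{prop}

\begin{proof}
A morphism $M\to A$ is given by a Laurent polynomial $g$ such that $pg$ is constant. If $g\neq0$ has lowest degree $i$ and highest degree $j$, then by \eqref{pg} $pg$ has nonzero terms in degrees $i$ and $j+1$. So $g=0$.

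On the other hand, the function $f$ of Lemma \ref{entire} satisfies $pf=1$. So $1\mapsto f$ defines a morphism $M^{\an}\to\cO$ that sends $p$ to $1$. It splits the image of \eqref{extension} under $F$.
\end{proof}

\begin{remark}
The Riemann--Roch formula does not become unconditional if $H^1$ is replaced by its Hausdorff quotient. The cohomology of $(N^{\an})^\vee$, with its topology, is computed by $p:\cO\to\cO$. By \eqref{pg}, a nonzero solution of $pg=0$ would have $|g_{-k}|\geq c4^{-k}$ for large $k$, so $h^0=0$. Also $A=pA+\bbC\subset p\cO$, so the Hausdorff quotient of $H^1$ is zero. But $\omega((N^{\an})^\vee)=\rk_SN=1$.
\end{remark}

\subsection{The functor $F$ is not essentially surjective}
Either of the following examples completes the proof of Theorem \ref{counter}.

\begin{example}
Let $M\in\cM_q^{\an}$ be given by
$$\Phi=\begin{pmatrix}v&-1\\1&0\end{pmatrix},\qquad v(z)=\prod_{k\geq1}(1-4^{-k}z).$$
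On the circle $|z|=2\cdot4^j$ we have $|v|\geq c\,2^{j(j-1)}$, with $c>0$ independent of $j$. For large $j$, the matrix $\Phi$ on this circle preserves the cone $\{(x,y):|x|\geq|y|\}$ and multiplies $|x|$ by at least $c\,2^{j(j-1)}-1$. So $L_1((2j+1)\log2)$ grows quadratically in $j$, and $\omega(M)=\infty$. By Corollary \ref{omega alg}, $M$ is not in the essential image of $F$.
\end{example}

\begin{example}
Let $a$ be as in Lemma \ref{entire}. The module $A(a)$ is not Diophantine, so $h^1(\cO(a))=\infty$ by Theorem \ref{comparison}. Choose a non-split extension
$$0\to\cO(a)\to E\to\cO\to0.$$
Its matrix is triangular with diagonal $(a,1)$. Hence its Lyapunov exponents vanish, and $\omega(E)=0$.

Suppose that $E\simeq M^{\an}$ with $M\in\cM_q$. Then $\rk_SM=0$, so $M\simeq A\otimes_{\bbC}V$ for a two-dimensional $S$-module $V$ \cite[Cor.~6.2]{LL}. Now $\sigma$ has the eigenvalue $a$ on $E$ and the eigenvalue $1$ on $E^\vee$. Comparing Laurent coefficients, we see that $V$ has one eigenvalue in $aq^{\bbZ}$ and one in $q^{\bbZ}$. These are distinct, so $E\simeq\cO(a)\oplus\cO$. Since $\Hom(\cO(a),\cO)=0$, the extension splits, a contradiction.

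So $E$ is not algebraic, and neither is any twist $E(c)$. By Proposition \ref{twists}, most of these twists have finite dimensional cohomology. Thus Theorem \ref{index} applies to non-algebraic objects, and in Theorem \ref{algebraization} one cannot replace $\Ext^1(M,M)$ by $H^1(M)$.
\end{example}

\end{document}
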